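\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title[Multi-quadratic fields $p$-rational for most primes]
{Multi-quadratic Number Fields which are $p$-rational for Most Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R23 (primary), 11R11, 11R20, 11A07 (secondary)}

\begin{document}

\begin{abstract}
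We give an explicit sequence $L_n$ of multi-quadratic fields of degree $32$, not depending on $p$, and prove that the proportion of the pairs $(n,p)$ with $n\leq H$ and $p\leq x$ for which $L_n$ fails to be $p$-rational is $O(H^{-1/25}+x^{-1/50}+x^{-1}\log H)$. Hence, for every $\eta>0$, infinitely many of these fields are each $p$-rational for a set of primes of upper density greater than $1-\eta$, and a finite list of them verifies Greenberg's conjecture for $(\Z/2)^5$ on a set of primes of lower density greater than $1-\eta$. The same estimate holds for the family of all real quadratic fields, ordered by the size of their units. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. A number field $F$ is said to be $p$-rational when its maximal pro-$p$-extension unramified outside $p$ has a free pro-$p$ Galois group. Greenberg \cite{Greenberg} used imaginary multi-quadratic fields with this property to construct Galois representations with open image. He conjectured that, for $p$ odd, every group $(\Z/2)^t$ is the Galois group over $\Q$ of a $p$-rational field. Benmerieme and Movahhedi \cite{BM} found, for each odd $p$, infinitely many real quadratic $p$-rational fields, as well as a real and an imaginary bi-quadratic one. Koperecz \cite{Koperecz} then treated $t=3$ for infinitely many $p$; see also \cite{CLS,LG}, and \cite{BR} for numerical examples. For $p>3$, the fields of \cite{BM} and \cite{Koperecz} are ramified at $p$, so that these constructions attach only finitely many primes to any one field.

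It is expected that the field need not vary with $p$. Greenberg \cite[\S 4.2]{Greenberg} suggests that a given number field is $p$-rational outside a set of primes of density zero, and Gras \cite[Conjecture 8.11]{Gras} conjectures that the exceptions are finite in number. The difficulty lies in the units, for which one has to find primes that are not of Wieferich type. Results under a generalised $abc$-conjecture are in \cite{MR}. Unconditional results are very recent. Adapting a determinant of Matsusaka \cite{Matsusaka}, Bachmann \cite{Bachmann} proved that infinitely many primes are non-Wieferich to the base $2$, and Ogarko \cite{Ogarko} showed that more than a third are. Nishibuchi \cite{Nishibuchi} proved that at least $4.07\%$ of the primes are not Wall--Sun--Sun primes, so that $\Q(\sqrt5)$ is $p$-rational for at least that proportion of primes. Here we obtain proportions arbitrarily close to $1$, for multi-quadratic fields of degree up to $32$.

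In Section 2, we recall the criteria for a quadratic field to be $p$-rational and apply them to the fields $\Q(\sqrt{A(n)^2-4})$, where $A$ is a polynomial. We attach to each $n$ a power series which does not depend on $p$. When the obvious unit is locally a $p$-th power, this series is given modulo $p$ by a polynomial expression of degree $O(p)$ (Proposition \ref{congruence}).

In Section 3, we compare this with a zero estimate in characteristic $0$. This produces a non-zero integer, independent of $p$, which is highly divisible by every prime at which many of the units are local $p$-th powers. Its size limits the number of such primes (Theorem \ref{quadratic}). In particular, for any $\eta>0$, almost all real quadratic fields, ordered by their units, are $p$-rational for a set of primes of upper density greater than $1-\eta$ (Corollary \ref{allquadratic}). Like the works quoted above, the argument weighs the size of a determinant against its divisibility; the difference is that our determinant involves many units at once. The use of the differential equation of a truncated logarithm comes from Heath-Brown's version \cite{HB} of Stepanov's method, and the rank bound modulo $p$ was suggested by the polynomials of Hanson and Petridis \cite{HP}. Adding up, over the primes, the divisibility supplied by a differential equation goes back to D.~V.~and G.~V.~Chudnovsky \cite{CC}. The zero estimate is of the type considered by Shidlovsky and by Bertrand and Beukers \cite{BB}.

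In Section 4, we put $m=30n+5$ and consider the fields
$$L_n=\Q\Bigl(\sqrt{(m+1)^2-4},\ \sqrt{(m-1)^2-4},\ \sqrt{m^2-4},\ \sqrt{(m^2-3)^2-4},\ \sqrt{-1}\Bigr).$$
They have degree $32$, and their fifteen real quadratic subfields all have the form studied in Section 3. Our main result (Theorem \ref{main}) is that, for all $H\geq2$ and $x\geq 2$,
$$\frac{\bigl|\{(n,p):\ n\leq H,\ p\leq x,\ L_n \text{ is not $p$-rational}\}\bigr|}{H\,\pi(x)}\ \ll\ H^{-1/25}+x^{-1/50}+\frac{\log H}{x}.$$
So a single field with Galois group $(\Z/2)^5$ can be $p$-rational for a set of primes of upper density as close to $1$ as we please (Corollary \ref{single}). Moreover, for almost all $p$, Greenberg's conjecture for $t\leq5$ is verified by a field whose discriminant grows as slowly as we please with $p$ (Corollary \ref{small}). We do not prove the conjecture for $t\geq6$ or for every prime, nor do we reach density exactly $1$ for an individual field.

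\medskip
The following notation is used throughout.

\smallskip
\begin{tabular}{rl}
$d_F$, $h_F$ & discriminant and class number of the number field $F$;\\
$F_v$ & completion of $F$ at a prime $v$;\\
$\bar\delta(F)$ & upper natural density of the set of primes $p$ for which $F$ is $p$-rational;\\
$\pi(x)$ & number of primes $p\leq x$;\\
$\ell_M$ & least common multiple of $1,2,\dots,M$;\\
$D_p$ & the polynomial in $\Z[X]$ such that $D_p(z+z^{-1})=z^p+z^{-p}$;\\
$\E(H,x)$ & the quantity $H^{-1/25}+x^{-1/50}+x^{-1}\log H$.
\end{tabular}
\smallskip

The letters $n$ and $H$ denote positive integers and $p$ a prime. Densities of sets of primes are relative to the set of all primes. We use Chebyshev's estimates $\pi(x)\asymp x/\log x$ and $\log\ell_M\ll M$ without comment. In Sections 2 and 3 the implied constants depend at most on the polynomial $A$; in Section 4 they are absolute.

\section{$p$-rationality}

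We need only the following facts, for which we refer to \cite[Propositions 3.6 and 4.1]{Greenberg}; see also \cite[Corollaries 2.6 and 2.7]{BM}.

\begin{pro}\label{criteria}
Let $p\geq5$.\\
(i) A real quadratic field $F$ is $p$-rational if and only if $p\nmid h_F$ and its fundamental unit is not a $p$-th power in $F_v$ for $v\mid p$.\\
(ii) An imaginary quadratic field $F$ with $p\nmid h_F$ is $p$-rational.\\
(iii) A multi-quadratic field is $p$-rational if and only if each of its quadratic subfields is.
\end{pro}

Call a polynomial $A\in\Z[X]$ \emph{admissible} if it is not constant and $A(n)\geq3$ for all $n\geq1$. We fix such a polynomial, of degree $e$, and put
$$\Delta:=A^2-4,\qquad F_n:=\Q(\sqrt{\Delta(n)}),\qquad \varepsilon_n:=\frac{A(n)+\sqrt{\Delta(n)}}{2}.$$
The integer $\Delta(n)$ is positive and is not a square. So $F_n$ is a real quadratic field, and $\varepsilon_n$ is a unit of norm $1$ and trace $A(n)$. For $p\geq5$, let
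$$W_p:=\{\,n\geq1:\ p\nmid\Delta(n)\ \text{ and }\ D_p(A(n))\equiv A(n)\pmod{p^2}\,\}.$$
Whether $n$ belongs to $W_p$ depends only on $n$ modulo $p^2$.

\begin{cor}\label{dickson}
Let $p\geq5$. If $p\nmid\Delta(n)h_{F_n}$ and $n\notin W_p$, then $F_n$ is $p$-rational.
\end{cor}

\begin{proof}
Otherwise the fundamental unit, and hence $\varepsilon_n$, is a $p$-th power in the completion of $F_n$ at some $v\mid p$. This completion is unramified over $\Q_p$, so $\varepsilon_n$ is congruent modulo $p^2$ to a root of unity of order prime to $p$. If $\sigma$ is the Frobenius automorphism, it follows that $\varepsilon_n^p\equiv\sigma(\varepsilon_n)\pmod{p^2}$. As $\sigma(\varepsilon_n)=\varepsilon_n^{\pm1}$, we get $D_p(A(n))=\varepsilon_n^p+\varepsilon_n^{-p}\equiv A(n)\pmod{p^2}$, that is $n\in W_p$.
\end{proof}

To study the sets $W_p$ for many primes together, introduce the series in $\Q[[T]]$
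$$g_n(T):=\frac{\Delta(n+T)}{\Delta(n)},\qquad y_n(T):=g_n(T)^{1/2}\int_0^TA'(n+s)\,g_n(s)^{-1/2}\,ds,$$
where the square roots have constant term $1$. The function $z\mapsto y_n(z-n)$ is the solution vanishing at $z=n$ of the differential equation
\begin{equation}\label{ode}
y'=\frac{\Delta'}{2\Delta}\,y+A'.
\end{equation}

\begin{pro}\label{size}
(i) Let $q$ be a multiple of $4\Delta(n)$. Then the coefficients of $\ell_M\,y_n(qT)$ in degrees at most $M$ are integers.\\
(ii) There is a constant $c>0$, depending only on $A$, such that for $Q\geq2$ and $n\leq2Q$ the series $y_n$ is holomorphic and bounded by $1$ on the disc $|T|\leq Q^{-c}$.
\end{pro}

\begin{proof}
We have $g_n(qT)\in1+4T\Z[T]$ and $(1+4T)^{\pm1/2}\in\Z[[T]]$, so $g_n(qT)^{\pm1/2}\in\Z[[T]]$. Hence the only denominators in
$$y_n(qT)=q\,g_n(qT)^{1/2}\int_0^TA'(n+qs)\,g_n(qs)^{-1/2}\,ds$$
come from the integration, which gives (i). For $|T|\leq1$ we have $|g_n(T)-1|\ll Q^{2e}|T|$ and $|A'(n+T)|\ll Q^e$. If $c$ is large enough, then on $|T|\leq Q^{-c}$ we get $|g_n(T)-1|\leq1/2$ and $|y_n(T)|\ll Q^{e-c}$, which gives (ii).
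\end{proof}

By (i), the series $y_n$ has a well-defined image in $\F_p[T]/(T^p)$ whenever $p\nmid2\Delta(n)$. We now compute this image for indices in $W_p$. From the identities $D_p(z+z^{-1})=z^p+z^{-p}$ and $(z-z^{-1})D_p'(z+z^{-1})=p(z^p-z^{-p})$, we see that $D_p'/p\in\Z[X]$ and that
\begin{equation}\label{dicksonmodp}
D_p(X)\equiv X^p,\qquad \tfrac1p D_p'(X)\equiv(X^2-4)^{(p-1)/2}\pmod p.
\end{equation}
Hence, for integers $a\geq0$ and $n\geq1$, the polynomials
$$G_a(X):=\frac{D_p(A(X+a))-A(X^p+a)}{p},\qquad \xi_n(T):=\frac{(n+T)^p-T^p-n}{p}$$
have integer coefficients, and $\deg G_a\leq ep$. What matters below is that $G_a$ does not depend on $n$ and that $\xi_n$ does not depend on $a$.

\begin{pro}\label{congruence}
Let $p\geq5$ and suppose that $n+a\in W_p$. Write $X=n+T$. Then, in $\F_p[T]/(T^p)$,
$$\Delta(X+a)^{(p-1)/2}\,y_{n+a}(T)=G_a(X)+A'(X^p+a)\,\xi_n(T).$$
\end{pro}

\begin{proof}
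Put $m=n+a$ and $\Theta(T):=\bigl(D_p(A(m+T))-A(m)\bigr)/p$. We show that both sides are equal to the image of $\Theta$.

Modulo $T^p$ we have $X^p+a\equiv m+p\,\xi_n(T)$. Therefore
$$A(X^p+a)\equiv A(m)+pA'(m)\,\xi_n(T)\pmod{(p^2,T^p)}.$$
So the coefficients of $\Theta$ in degrees less than $p$ are integers, and $\Theta\equiv G_a(X)+A'(m)\xi_n(T)$ modulo $(p,T^p)$. This is the right-hand side, since $A'(m)\equiv A'(X^p+a)$ modulo $(p,T^p)$.

Let $\chi:=\Delta(m)^{(p-1)/2}$. The series $g_m^{1/2}$ has $p$-integral coefficients and its $p$-th power is $1$ modulo $(p,T^p)$. Hence
\begin{equation}\label{halfpower}
\Delta(m+T)^{(p-1)/2}\equiv\chi\,g_m(T)^{-1/2}\pmod{(p,T^p)}.
\end{equation}
By \eqref{dicksonmodp}, it follows that $\Theta'(T)\equiv\chi A'(m+T)g_m(T)^{-1/2}$. The hypothesis $m\in W_p$ gives $\Theta(0)\equiv0\pmod p$. Integrating up to degree $p-1$ only involves division by integers less than $p$, so
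$$\Theta(T)\equiv\chi\int_0^TA'(m+s)g_m(s)^{-1/2}ds=\chi\,g_m(T)^{-1/2}\,y_m(T)\pmod{(p,T^p)}.$$
By \eqref{halfpower}, this is the left-hand side.
\end{proof}

We end this section by stating the conjecture mentioned in the introduction.

\begin{con}[{\cite[Conjecture 4.8]{Greenberg}}]\label{conj}
For every odd prime $p$ and every $t\geq1$, some Galois extension of $\Q$ with group $(\Z/2)^t$ is $p$-rational.
\end{con}

\section{The quadratic case}

We keep the admissible polynomial $A$. Fix integers $0=a_1<a_2<a_3$ and $k,B\geq1$, and put $R:=k^3$. Let $\mathcal V$ be the space, of dimension $RB$, of the polynomials $\Phi\in\C[X,Y_1,Y_2,Y_3]$ of degree less than $B$ in $X$ and less than $k$ in each $Y_j$. For $\Phi\in\mathcal V$ and $n\geq1$, put
$$\Phi_n(T):=\Phi\bigl(n+T,\ y_{n+a_1}(T),\ y_{n+a_2}(T),\ y_{n+a_3}(T)\bigr).$$
In characteristic $0$, these series cannot vanish much more than a count of dimensions predicts.

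\begin{pro}\label{zero}
Let $I$ be a set of $N$ positive integers and let $\Phi\in\mathcal V$ be non-zero. Then
$$\sum_{n\in I}\ord_{T=0}\Phi_n\ \leq\ RB+6eR^2+NR.$$
\end{pro}

\begin{proof}
Write $A_j(z)=A(z+a_j)$, $\Delta_j(z)=\Delta(z+a_j)$ and $u_j=(A_j+\sqrt{\Delta_j})/2$, so that $u_j^{-1}=(A_j-\sqrt{\Delta_j})/2$ and $u_j'/u_j=A_j'/\sqrt{\Delta_j}$. Let $Z$ be the set of complex zeros of $\Delta_1\Delta_2\Delta_3$. It has at most $6e$ elements and does not meet $I$. On a disc in $\C\setminus Z$, with branches chosen, the solutions of the translate of \eqref{ode} by $a_j$ are the functions $\sqrt{\Delta_j}\,(\log u_j+\gamma_j)$ with $\gamma_j\in\C$. Put
$$f(z,\gamma):=\Phi\Bigl(z,\ \bigl(\sqrt{\Delta_j}\,(\log u_j+\gamma_j)\bigr)_{1\leq j\leq3}\Bigr)=\sum_{0\leq\beta_1,\beta_2,\beta_3<k}f_\beta(z)\,\gamma_1^{\beta_1}\gamma_2^{\beta_2}\gamma_3^{\beta_3}.$$

We first check that $f(\cdot,\gamma)\neq0$ for every $\gamma$. It is enough to show that the three functions $\log u_j$ are algebraically independent over $\mathcal K:=\C(z,\sqrt{\Delta_1},\sqrt{\Delta_2},\sqrt{\Delta_3})$. Their derivatives lie in $\mathcal K$. By Ostrowski's theorem \cite{Ostrowski}, if they were dependent, then some non-trivial combination $w=\sum\lambda_j\log u_j$ with $\lambda_j\in\C$ would lie in $\mathcal K$. The differential $dw=\sum\lambda_j\,du_j/u_j$ has at most simple poles on the compact Riemann surface of $\mathcal K$. So $w$ has no pole and is constant, whence $\sum\lambda_jA_j'/\sqrt{\Delta_j}=0$. Now $\Delta$ is not a square in $\C[z]$, since $(A-S)(A+S)=4$ with $S\in\C[z]$ would force $A$ to be constant. Its zeros of odd order thus form a non-empty finite set, whose translates are distinct. Hence the $\Delta_j$ have distinct classes modulo squares, and their square roots are linearly independent over $\C(z)$. This is a contradiction.

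Let $\mathcal S$ be the complex vector space spanned by the functions $f(\cdot,\gamma)$, or equivalently by the $f_\beta$. Its dimension $\rho$ satisfies $1\leq\rho\leq R$. Let $\mathcal W\neq0$ be the Wronskian of a basis. Continuation along a loop in $\C\setminus Z$ multiplies $\sqrt{\Delta_j}$ and $\log u_j$ by the same sign and adds a constant to $\log u_j$. Its effect on $f$ is therefore a substitution $\gamma_j\mapsto\pm\gamma_j+\text{constant}$. It sends $f_\beta$ to $\pm f_\beta$ plus a combination of the $f_{\beta'}$ with $\sum\beta_j'>\sum\beta_j$. So it preserves $\mathcal S$ and acts on it with determinant $\pm1$. Consequently $\mathcal W^2$ extends to a single-valued holomorphic function on $\C\setminus Z$.

In a sector with vertex $z_0\in Z$, the functions $\sqrt{\Delta_j}$, $u_j^{\pm1}$ and $\log u_j$ are bounded near $z_0$, and so are the elements of $\mathcal S$. By Cauchy's inequalities, their $i$-th derivatives are $O(|z-z_0|^{-i})$. Thus $\mathcal W^2$ has at most a pole of order $\rho(\rho-1)$ at $z_0$. In a sector at infinity, the elements of $\mathcal S$ and their derivatives are $O(|z|^{B+3ke})$. (In these two estimates the constants may depend on all the data.) So $\mathcal W^2$ is a rational function, and its number of zeros in $\C\setminus Z$ is at most
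$$2\rho(B+3ke)+6e\rho(\rho-1)\ \leq\ 2(RB+6eR^2).$$

Finally, for $n\in I$, the function $\Phi_n(z-n)$ is a non-zero element of the continuation of $\mathcal S$ to a neighbourhood of $n$. Taking it as a member of a basis, we see that $\mathcal W$ vanishes at $n$ to order at least $\ord_{T=0}\Phi_n-R$. Summing over $n\in I$ gives the result.
\end{proof}

Modulo $p$ the situation is quite different. At the integers $n$ for which all three $n+a_j$ lie in $W_p$, Proposition \ref{congruence} expresses the four arguments of $\Phi$ by means of the two quantities $X$ and $\xi_n$. The comparison leads to the following estimate.

\begin{pro}\label{triples}
Let $N\geq2$, let $I\subset[1,Q]$ be a set of $N$ consecutive integers, and let $0=a_1<a_2<a_3\leq N$. Put $I_p:=\{n\in I:\ n+a_j\in W_p\text{ for }j=1,2,3\}$. Then, for every real $P\geq N^2$,
$$\sum_{P<p\leq2P}|I_p|\ \ll\ N^{7/8}(\log Q)\,\frac{P}{\log P}.$$
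\end{pro}

\begin{proof}
Since $|I_p|\leq N$ and $Q\geq N$, we may assume that $N$ is larger than a constant depending on $A$. Choose
$$k:=\lceil N^{1/4}\rceil,\qquad B:=\lfloor PN^{-1/8}\rfloor,\qquad M:=\Bigl\lfloor\frac{RB+6eR^2+NR}{N}\Bigr\rfloor+1,$$
where $R=k^3\asymp N^{3/4}$. As $P\geq N^2$, we have
\begin{equation}\label{parameters}
M\asymp PN^{-3/8},\qquad kM\asymp B\asymp PN^{-1/8},\qquad 0<NM-RB\ll N^{7/4}\leq P.
\end{equation}
In particular $M\leq P$, because $N$ is large.

\smallskip
\emph{A non-zero integer.} For $n\in I$, put $q_n:=4\prod_j\Delta(n+a_j)$. Consider the matrix whose rows are indexed by the pairs $(n,\mu)$ with $n\in I$ and $0\leq\mu<M$, whose columns are indexed by the $RB$ monomials $\Phi=X^iY_1^{\beta_1}Y_2^{\beta_2}Y_3^{\beta_3}$ of $\mathcal V$, and whose entries are
$$\ell_M^{3k}\,q_n^{\mu}\times\bigl(\text{coefficient of }T^\mu\text{ in }\Phi_n(T)\bigr).$$
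By Proposition \ref{size} (i), the entries are integers. A linear relation between the columns would give a non-zero $\Phi\in\mathcal V$ with $\ord\Phi_n\geq M$ for all $n\in I$. Proposition \ref{zero} and the choice of $M$ exclude this. So we may delete $NM-RB$ rows and be left with a square matrix of determinant $\mathcal D\neq0$. The integer $\mathcal D$ does not depend on $p$.

\smallskip
\emph{Its size.} By Proposition \ref{size} (ii) and Cauchy's inequalities, the coefficient of $T^\mu$ in $\Phi_n$ is at most $(Q+1)^BQ^{cM}$ in absolute value. Also $\log q_n\ll\log Q$. Expanding the determinant and using \eqref{parameters}, we obtain
\begin{equation}\label{upper}
\log|\mathcal D|\ \ll\ RB\bigl(\log(RB)+kM+(B+M)\log Q\bigr)\ \ll\ NM\cdot PN^{-1/8}\log Q.
\end{equation}

\smallskip
\emph{Its divisibility.} Let $P<p\leq2P$, so that $M<p$. To the monomial $\Phi$ above, attach the polynomial
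$$\Psi(X,\Xi):=X^i\prod_{j=1}^3\bigl(G_{a_j}(X)+A'(X^p+a_j)\,\Xi\bigr)^{\beta_j}\,\Delta(X+a_j)^{(k-1-\beta_j)(p-1)/2}$$
in $\F_p[X,\Xi]$. Its degree is less than $B+3kep$ in $X$ and less than $3k$ in $\Xi$. So all the polynomials $\Psi$ lie in an $\F_p$-vector space of dimension
$$3k(B+3kep)\ \ll\ N^{1/2}P.$$
Put $\Lambda(X):=\prod_j\Delta(X+a_j)^{(k-1)(p-1)/2}$. For $n\in I_p$, the element $\Lambda(n+T)$ is invertible in $\F_p[T]/(T^M)$, and Proposition \ref{congruence} gives, in this ring,
$$\Phi_n(T)=\Lambda(n+T)^{-1}\,\Psi(n+T,\xi_n(T)).$$
Thus, modulo $p$, the part of the column $\Phi$ lying in the rows with $n\in I_p$ is the image of $\Psi$ under a linear map which is the same for all columns. These $M|I_p|$ rows therefore have rank $O(N^{1/2}P)$ modulo $p$. By \eqref{parameters}, only $O(P)$ of them have been deleted. Now if $s$ rows of a square integer matrix have rank $r$ modulo $p$, then $p^{s-r}$ divides its determinant. Hence
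$$\ord_p\mathcal D\ \geq\ M|I_p|-O(N^{1/2}P).$$

\smallskip
Multiply this by $\log p$, sum over $p$, compare with \eqref{upper} and divide by $M$. Since $N^{1/2}P/M\asymp N^{7/8}$, we get
$$\sum_{P<p\leq2P}|I_p|\log p\ \ll\ N^{7/8}P\log Q+N^{7/8}P,$$
and the proposition follows.
\end{proof}

Averaging over $a_2$ and $a_3$, we now pass from triples to single elements of $W_p$.

\begin{pro}\label{count}
For all $H\geq2$ and $x\geq2$, we have
$$\sum_{5\leq p\leq x}|W_p\cap[1,H]|\ \ll\ H\,\pi(x)\,\bigl(H^{-1/25}+x^{-1/50}\bigr).$$
\end{pro}

\begin{proof}
Let $I$, $N$, $Q$ and $P$ be as in Proposition \ref{triples}, and put $b_p:=|W_p\cap I|$. Every three-element subset of $W_p\cap I$ has the form $\{n,n+a_2,n+a_3\}$ with $n\in I$ and $0<a_2<a_3<N$. Summing Proposition \ref{triples} over $(a_2,a_3)$, and using $b^3\ll\binom b3+1$, we obtain
$$\sum_{P<p\leq2P}b_p^3\ \ll\ N^{23/8}(\log Q)\frac P{\log P}.$$
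H\"older's inequality then gives
\begin{equation}\label{window}
\sum_{P<p\leq2P}|W_p\cap I|\ \ll\ N^{23/24}(\log Q)^{1/3}\frac P{\log P}.
\end{equation}

We claim that, for all $P\geq4$ and $H\geq2$,
\begin{equation}\label{dyadic}
\sum_{P<p\leq2P}|W_p\cap[1,H]|\ \ll\ H\bigl(H^{-1/25}+P^{-1/50}\bigr)\frac P{\log P}.
\end{equation}
If $H\leq\sqrt P$, this follows from \eqref{window} with $N=Q=H$. If $\sqrt P<H\leq4P^2$, take $N=\lfloor\sqrt P\rfloor$ and cover $\{1,\dots,H\}$ by at most $2H/N$ sets of $N$ consecutive integers contained in $[1,8P^2]$. Then \eqref{window} suffices, because $N^{-1/24}(\log P)^{1/3}\ll P^{-1/50}$. If $H>4P^2$, the periodicity of $W_p$ modulo $p^2$ gives
$$|W_p\cap[1,H]|\ \leq\ \frac{2H}{P^2}\,|W_p\cap[1,4P^2]|,$$
and we are back in the previous case. This proves \eqref{dyadic}.

It remains to sum \eqref{dyadic} over those $P=x/2,\,x/4,\dots$ which are at least $4$. The primes left over are less than $8$ and contribute $O(H)$.
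\end{proof}

The class numbers are much easier to deal with, since they do not depend on $p$.

\begin{theorem}\label{quadratic}
Let $A$ be an admissible polynomial. For all $H\geq2$ and $x\geq2$, the number of pairs $(n,p)$ with $n\leq H$ and $p\leq x$ such that at least one of the fields $\Q(\sqrt{A(n)^2-4})$ and $\Q(\sqrt{4-A(n)^2})$ is not $p$-rational is
$$O\bigl(H\,\pi(x)\,\E(H,x)\bigr).$$
\end{theorem}

\begin{proof}
Let $\kappa_n$ be the product of $6\Delta(n)$ and the class numbers of the two fields. Since $h_F\ll|d_F|$ for quadratic fields, we have $\log\kappa_n\ll\log H$ for $n\leq H$. The number of primes dividing $\kappa_n$ is at most
$$\sqrt x+\frac{2\log\kappa_n}{\log x}\ \ll\ \pi(x)\Bigl(x^{-1/50}+\frac{\log H}x\Bigr).$$
If $p\nmid\kappa_n$ and $n\notin W_p$, then both fields are $p$-rational, by Proposition \ref{criteria} (ii) and Corollary \ref{dickson}. The pairs with $n\in W_p$ are counted by Proposition \ref{count}.
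\end{proof}

Let $\mathcal F(H)$ be the set of real quadratic fields whose smallest unit greater than $1$ and of norm $1$ has trace at most $H+2$. Every real quadratic field lies in $\mathcal F(H)$ for large $H$. The members of $\mathcal F(H)$ are the fields $F_n$ with $n\leq H$, for the polynomial $A=X+2$. The field $F_n$ repeats an earlier one only when $\varepsilon_n=\varepsilon_{n'}^j$ for some $n'$ and some $j$ with $2\leq j\ll\log H$, and this happens for $O(\sqrt H)$ values of $n\leq H$. So $|\mathcal F(H)|=H+O(\sqrt H)$.

\begin{cor}\label{allquadratic}
The proportion of the pairs $(F,p)$ with $F\in\mathcal F(H)$ and $p\leq x$ for which $F$ is not $p$-rational is $O(\E(H,x))$. All but $O(H^{49/50})$ of the fields $F\in\mathcal F(H)$ satisfy $\bar\delta(F)\geq1-H^{-1/50}$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{quadratic}. Let $\delta_F(x)$ be the proportion of the primes $p\leq x$ for which $F$ is not $p$-rational, so that $1-\bar\delta(F)=\liminf_{x\to\infty}\delta_F(x)$. Then
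$$\sum_{F\in\mathcal F(H)}\bigl(1-\bar\delta(F)\bigr)\ \leq\ \liminf_{x\to\infty}\sum_{F\in\mathcal F(H)}\delta_F(x)\ \ll\ H^{24/25}.$$
Hence only $O(H^{49/50})$ terms on the left exceed $H^{-1/50}$.
\end{proof}

\section{The multi-quadratic case}

The exceptional pairs in Theorem \ref{quadratic} are rare enough for the theorem to be applied to any fixed number of polynomials at once. By Proposition \ref{criteria} (iii), what we need is a family of multi-quadratic fields in which \emph{every} real quadratic subfield comes from an admissible polynomial.

\subsection{Real fields of degree $16$}

Put
$$f_1:=(X-1)(X+3),\quad f_2:=(X+1)(X-3),\quad f_3:=X^2-4,\quad f_4:=(X^2-1)(X^2-5),$$
and, with $m=30n+5$,
$$K_n:=\Q\bigl(\sqrt{f_1(m)},\sqrt{f_2(m)},\sqrt{f_3(m)},\sqrt{f_4(m)}\bigr).$$
The choice of these polynomials was suggested by the involutions and the modular units of $X_0(120)$, but nothing modular is used in what follows.

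\begin{pro}\label{family}
For each non-empty subset $J$ of $\{1,2,3,4\}$, there is an admissible polynomial $A_J$ such that, for all $n\geq1$,
$$\Q\Bigl(\sqrt{\textstyle\prod_{j\in J}f_j(30n+5)}\Bigr)=\Q\bigl(\sqrt{A_J(n)^2-4}\bigr).$$
The field $K_n$ is real of degree $16$, and any given field occurs $O(\log H)$ times among $K_1,\dots,K_H$ for $H\geq2$.
\end{pro}

\begin{proof}
In each line of the following table, $U-V$ is the constant $C$, and $UV$ is the product of $\prod_{j\in J}f_j$ by one of the squares $1$, $X^2$, $(X\pm1)^{-2}$, $(X^2-1)^{-2}$, $X^2(X^2-1)^{-2}$.
$$
\begin{array}{l|l|l|r}
J & U & V & C\\ \hline
1 & X+3 & X-1 & 4\\
2 & X+1 & X-3 & 4\\
3 & X+2 & X-2 & 4\\
4 & X^2-1 & X^2-5 & 4\\
1,2 & X^2-1 & X^2-9 & 8\\
1,3 & (X-1)(X+2) & (X+3)(X-2) & 4\\
2,3 & (X+1)(X-2) & (X-3)(X+2) & 4\\
1,4 & (X+3)(X-1)^2 & (X+1)(X^2-5) & 8\\
2,4 & (X-1)(X^2-5) & (X-3)(X+1)^2 & 8\\
3,4 & (X^2-1)(X^2-4) & X^2(X^2-5) & 4\\
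1,2,3 & (X-1)(X-2)(X+3) & (X+1)(X+2)(X-3) & 12\\
1,2,4 & X^2-5 & X^2-9 & 4\\
1,3,4 & (X+1)(X+3)(X-2) & (X+2)(X^2-5) & 4\\
2,3,4 & (X-2)(X^2-5) & (X-1)(X-3)(X+2) & 4\\
1,2,3,4 & (X^2-4)(X^2-5) & X^2(X^2-9) & 20
\end{array}
$$
Put
$$A_J(X):=2+\frac4C\,V(30X+5).$$
In the five lines with $C\neq4$, the values of $C/4$ are $2,2,2,3,5$ and those of $V(5)$ are $16,120,72,84,400$. So $C/4$ always divides both $30$ and $V(5)$, and $A_J\in\Z[X]$. For $m=30n+5$ we have $V(m)>0$, so $A_J(n)$ is an integer greater than $2$ and $A_J$ is admissible. Moreover
$$A_J(n)^2-4=\frac{16}{C^2}\,V(m)\bigl(V(m)+C\bigr)=\frac{16}{C^2}\,U(m)V(m),$$
which proves the first assertion. As none of the fifteen positive integers $A_J(n)^2-4$ is a square, $K_n$ is real of degree $16$.

Finally, if $K_n$ is a given field, then $m$ is the trace of a unit greater than $1$ and of norm $1$ in one of its fifteen quadratic subfields. In each of them, these units are the powers of a single unit, which is at least $(3+\sqrt5)/2$. This leaves $O(\log H)$ possibilities for $n\leq H$.
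\end{proof}

\subsection{Imaginary fields of degree $32$}

Let $L_n:=K_n(\sqrt{-1})$. These are the fields of the introduction, and $\gal(L_n/\Q)\cong(\Z/2)^5$.

\begin{theorem}\label{main}
For all $H\geq2$ and $x\geq2$, the number of pairs $(n,p)$ with $n\leq H$ and $p\leq x$ such that $L_n$ is not $p$-rational is
$$O\Bigl(H\,\pi(x)\Bigl(H^{-1/25}+x^{-1/50}+\frac{\log H}{x}\Bigr)\Bigr),$$
with an absolute implied constant. The same holds for the real fields $K_n$.
\end{theorem}

\begin{proof}
By Proposition \ref{family}, the quadratic subfields of $L_n$ are $\Q(\sqrt{-1})$, which is $p$-rational for all $p\geq5$, and the thirty fields $\Q(\sqrt{\pm(A_J(n)^2-4)})$. Apply Theorem \ref{quadratic} to each of the fifteen polynomials $A_J$, and then Proposition \ref{criteria} (iii). The primes $2$ and $3$ contribute $O(H)$ pairs.
\end{proof}

We first fix $H$ and let $x$ tend to infinity. Looking at one field at a time, we get the following.

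\begin{cor}\label{single}
For all but $O(H^{49/50})$ of the integers $n\leq H$, we have
$$\bar\delta(K_n)\ \geq\ \bar\delta(L_n)\ \geq\ 1-H^{-1/50}.$$
In particular, for every $\eta>0$, there are infinitely many real multi-quadratic fields of degree $16$, and infinitely many imaginary ones of degree $32$, each of which is $p$-rational for a set of primes of upper density greater than $1-\eta$.
\end{cor}

\begin{proof}
The first inequality follows from Proposition \ref{criteria} (iii). The second is deduced from Theorem \ref{main} exactly as in the proof of Corollary \ref{allquadratic}. By the last assertion of Proposition \ref{family}, the number of distinct fields obtained tends to infinity with $H$.
\end{proof}

Looking instead at one prime at a time, we obtain small fields verifying Conjecture \ref{conj}.

\begin{cor}\label{small}
The primes $p$ for which fewer than half of the fields $L_1,\dots,L_H$ are $p$-rational form a set of upper density $O(H^{-1/25})$. Consequently, if $\psi$ is any function tending to infinity, then for every $p$ outside a set of density zero and every $t\leq5$, there is a $p$-rational field $F$ with
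$$\gal(F/\Q)\cong(\Z/2)^t\qquad\text{and}\qquad|d_F|\leq\psi(p).$$
\end{cor}

\begin{proof}
Each prime of the first set accounts for more than $H/2$ of the pairs counted in Theorem \ref{main}, which gives the first assertion. For fixed $H$ and large $p$, the fields $L_1,\dots,L_H$ and their subfields have discriminants at most $\psi(p)$ in absolute value. By Proposition \ref{criteria} (iii), the subfields of a $p$-rational $L_n$ are $p$-rational. So the exceptions to the second assertion have upper density $O(H^{-1/25})$ for every $H$.
\end{proof}

At the other end of the range of Theorem \ref{main}, we find exponentially many fields.

\begin{cor}\label{many}
For every $\eta>0$ there is $\alpha>0$ such that, for all $p$ in a set of lower density at least $1-\eta$, there are at least $\exp(\alpha p)$ distinct $p$-rational fields with Galois group $(\Z/2)^5$.
\end{cor}

\begin{proof}
Take $H=\lfloor\exp(2\alpha x)\rfloor$, so that $\E(H,x)\leq3\alpha$ for large $x$. By Theorem \ref{main}, for all but $O(\alpha\,\pi(x))$ primes $p\leq x$, at least half of $L_1,\dots,L_H$ are $p$-rational. By Proposition \ref{family}, the number of distinct fields among them is $\gg H/\log H$, which exceeds $\exp(\alpha x)$ for large $x$. It remains to take $\alpha$ small enough.
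\end{proof}

\begin{remark}
By \cite[Proposition 6.7]{Greenberg}, an imaginary $p$-rational field $L$ with group $(\Z/2)^t$, $t\geq4$, yields for $4\leq r\leq2^{t-1}-3$ a continuous representation $G_\Q\to GL_r(\Z_p)$ with open image, which factors through the maximal pro-$p$-extension of $L$ unramified outside $p$. So, for $4\leq r\leq13$, one and the same field $L_n$ serves in this construction for a set of primes of upper density greater than $1-\eta$. The mere existence of representations with open image is known in all dimensions, by a different method of Maire \cite{Maire}.
\end{remark}

\subsection{What remains open}

Our results fall short of the expected ones in two respects. First, Theorem \ref{main} is an average over $n$. It does not tell us which $n$ satisfy the conclusion of Corollary \ref{single}, and for an individual field it gives an upper density close to $1$, not the density $1$ expected by Greenberg. Secondly, Conjecture \ref{conj} is obtained only for $t\leq5$ and outside a set of primes of density zero.

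The bound on $t$ comes from Proposition \ref{family} alone. The proof of Theorem \ref{main} would apply without change to the group $(\Z/2)^{s+1}$ for any $s$ for which the following question has a positive answer. We know of no example with $s\geq5$.

\begin{question}
Given $s\geq5$, is there a subgroup of order $2^s$ of $\Q(X)^\times/\Q(X)^{\times2}$ in which every non-trivial element is the class of $A^2-4$ for some admissible polynomial $A$?
\end{question}

\end{document}
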